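# Mutation-Driven Policy Gradient for Last-Iterate Convergence in Imperfect-Information Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether ordinary policy gradient self-play can be made to converge in two-player zero-sum games with imperfect information. We propose mutant policy gradient (M-PG), which is REINFORCE with a slowly vanishing mutation term. The players update simultaneously after every episode, and each uses only its own trajectory and payoff. In every extensive-form game with perfect recall, with high probability, the strategies played in episode $t$ have exploitability $\tilde O(t^{-1/4})$ for all $t$. The constant is polynomial in the size of the game, and the analysis extends to wide neural network policies. An extragradient version attains $\tilde O(t^{-1/3})$ in extensive-form games and in Markov games with bounded hitting times. This improves the best published bandit rate, $\tilde O(t^{-1/4})$, in both classes. We also show that magnetic mirror descent with action values, a standard method for this problem, can stay away from equilibrium forever.

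## 1 Introduction

This paper concerns learning an equilibrium of a two-player zero-sum game by self-play. In large games, a strategy is a neural network trained by policy gradient on sampled episodes. Such strategies are hard to average, so one wants *last-iterate convergence*: the strategy being played should itself approach equilibrium.

Abe, Sakamoto and Iwasaki (2022) showed that mutation stabilizes continuous-time Follow the Regularized Leader in matrix games. They left open bandit feedback, extensive-form games and Markov games. Bandit guarantees are now available in both larger classes, at the rate $\tilde O(t^{-1/4})$ (Fiegel et al., 2026; Zhang, 2026). These algorithms use importance weights and constrained mirror steps on explicit tables of probabilities. In extensive-form games, each step is an optimization over the player's whole tree. Large-scale systems instead use policy gradient updates on behavioral strategies, to which the sequence-form guarantees do not apply (Sokota et al., 2023; Kubíček et al., 2026).

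We show that mutation gives policy gradient itself a guarantee. Let $N$ bound each player's number of pairs of an information set and an action, and let $H\le N$ bound its number of moves in an episode. We prove four results.

1. In every perfect-recall zero-sum game, softmax REINFORCE with mutation has exploitability $\tilde O(N^{5/4}H^{3/8}t^{-1/4})$ at every episode $t$, with high probability. The players use the same step size and one episode per update. There is no averaging, projection, importance weighting or assumption on reach probabilities. The theorem extends to stochastic gradient ascent on the weights of wide networks.
2. With batches and an extragradient step, the bound becomes $\tilde O(N^{4/3}H^{1/2}t^{-1/3})$.
3. With a critic, the exponent $1/3$ carries over to discounted Markov games learned from a single trajectory.
4. Magnetic mirror descent with exact action values fails to converge in a game with three information sets, at every sufficiently small temperature and however small the steps are.

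The obstacle is that payoffs are neither concave nor convex in the policy parameters. Our main tool is an exact formula for each player's Hessian in terms of its gradient. It shows that the game with mutation is strongly monotone at every point where the gradient is small. The algorithm starts where the gradient vanishes and lowers the mutation rate slowly enough to keep it small.

## 2 Related Literature

**Last-iterate convergence under bandit feedback.** Cai et al. (2023) gave uncoupled rates for matrix and Markov games. The rate $\tilde O(t^{-1/4})$ was reached by Fiegel et al. (2026) for matrix and extensive-form games, by Maiti et al. (2026) for bilinear problems, and by Zhang (2026) for Markov games. Faster rates are known in matrix games when the opponent's actions are observed (Hait et al., 2026).

Fiegel et al. (2025) prove a lower bound of order $t^{-1/4}$ under the hypothesis that the second player's sampled action is never observed. Our players, like those of the algorithms above, use their own sampled actions. That bound therefore does not conflict with Theorem 5.4.

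We borrow two ideas from Fiegel et al. (2026): annealing a sequence-form log-barrier, and controlling the regularized gradient instead of the distance to a solution. Both have roots in interior-point methods. Our first algorithm answers their question of whether their rate is possible with updates confined to trajectories.

**Policy gradient in imperfect-information games.** Perolat et al. (2021) prove continuous-time convergence using counterfactual values. Sokota et al. (2023) prove convergence of magnetic mirror descent (MMD) in sequence form. They observe, without a guarantee, that it also converges with action values. Liu et al. (2025) obtain best-iterate convergence to a regularized equilibrium, using an exploration floor and the value of the opponent's regularizer.

The closest result is by Kalogiannis and Farina (2025). They prove last-iterate convergence to an approximate equilibrium for regularized *alternating* policy gradient, through a Polyak–Łojasiewicz condition. Neural parametrizations of convex–concave games are studied by Flokas et al. (2021) and by Patel and Vlatakis-Gkaragkounis (2025). To our knowledge, ours is the first guarantee for simultaneous, uncoupled REINFORCE in general imperfect-information zero-sum games.

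**Mutation and barriers.** Stationary points of the replicator-mutator dynamics are approximate equilibria (Bauer et al., 2019). In Markov decision processes, a small log-barrier-regularized policy gradient certifies near-optimality up to a distribution mismatch coefficient (Agarwal et al., 2021). Part (i) of Theorem 5.1 is a counterpart of these facts and of the certificate of Fiegel et al. (2026). Our initial strategy resembles the balanced strategies of Bai et al. (2022).

## 3 Preliminaries

### 3.1 Two-Player Zero-Sum Extensive-Form Game

The game is a finite tree with chance moves and perfect recall. Player $i\in\{1,2\}$ acts at information sets $s$ by choosing $a\in A(s)$. Its pairs $(s,a)$ are called *sequences* and form a nonempty set $\Sigma_i$ with $|\Sigma_i|\le N$. Each player moves at most $H$ times in a play.

Let $p(s)\in\Sigma_i\cup\{\emptyset\}$ be the player's last own choice before $s$. Write $\sigma'\preceq\sigma$ if $\sigma'$ is one of the own choices leading to $\sigma$, including $\sigma$ itself. A behavioral strategy $\pi_i$ has the *realization plan*
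$$x_i(\sigma)=\prod_{(s,a)\preceq\sigma}\pi_i(a\mid s),\qquad x_i(\emptyset)=1,$$
which satisfies $\sum_a x_i(s,a)=x_i(p(s))$.

A leaf $z$ is reached with probability $P(z)=P_0(z)\,x_1(\sigma_1(z))\,x_2(\sigma_2(z))$. Here $P_0$ is the contribution of chance, and $\sigma_i(z)$ is the last choice of player $i$. Payoffs may be random given the leaf, and they satisfy $u_1=-u_2\in[-1,1]$. The expected payoff $v_i^\pi$ is affine in each realization plan.

### 3.2 Nash Equilibrium and Exploitability

The exploitability of a profile is
$$\mathrm{exploit}(\pi)=\sum_{i=1}^2\Big(\max_{\pi_i'}v_i^{\pi_i',\pi_{-i}}-v_i^\pi\Big)\in[0,2].$$
It vanishes exactly at Nash equilibria.

### 3.3 Problem Setting

In episode $t$, the players use a profile $\pi^t$. Each observes only its own information sets, actions and payoff. Each knows its own tree of sequences, but not the payoffs or the chance probabilities. They share the algorithm's parameters and the episode count, and no randomness.

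Strategies are softmax, $\pi_i(a\mid s)\propto e^{\theta_i(s,a)}$. Adding a constant at an information set has no effect, so we take
$$\theta_i\in\Theta_i=\Big\{\theta_i\in\mathbb R^{\Sigma_i}:\ \sum_a\theta_i(s,a)=0\text{ for every }s\Big\},\qquad\Theta=\Theta_1\times\Theta_2 .$$
Gradients with respect to $\theta_i$ also lie in $\Theta_i$.

The logits may be the output $\theta_i=f_i(\phi_i)$ of a smooth map with weights $\phi_i$. For $\lambda\in(0,1]$, we call $f=(f_1,f_2)$ *$\lambda$-regular* on a set if, throughout that set,
$$\|Df\|,\ \|D^2f\|,\ \|D^3f\|\le1,\qquad Df\,Df^\top\succeq\lambda I\ \text{ on }\Theta .$$
The *tabular* case is $f=\mathrm{id}$, which is $1$-regular everywhere.

### 3.4 Other Notations

Norms are Euclidean or the induced operator norms. We put $M=2\sqrt H$ and fix a confidence level $\delta\in(0,1/2]$. The letter $C$ denotes absolute constants, and $\tilde O$ hides logarithms.

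We use Hoeffding's lemma, Ville's inequality and the maximal Azuma–Hoeffding inequality. We also use the following bound of Pinelis (1994). The mean of $n$ independent centered vectors of norm at most $D$ has norm at least $\nu$ with probability at most $2e^{-n\nu^2/(2D^2)}$.

## 4 Mutant Policy Gradient

We begin with an example of what imperfect information can do to regularized self-play. Player 1 picks $b\in\{\pm1\}^2$. Chance then draws a signal $s\in\{1,2\}$, with $P(1\mid b)=9/10$ if $b_1=b_2$ and $P(1\mid b)=1/10$ otherwise. Player 2 sees only $s$, picks $a\in\{\pm1\}$, and receives
$$u_2=\frac{a\,b_s}{10\,P(s\mid b)}.\tag{1}$$
In expectation this is two copies of matching pennies. However, conditioning on the signal lets play in one copy change the speed of learning in the other. Theorem 5.6 shows that this sustains an oscillation that weak entropy regularization cannot damp.

Our method uses the plain policy gradient. Each player fixes a *reference distribution* $c_i$ on $\Sigma_i$, with every entry at least $\xi>0$. Uniform references allow $\xi=1/N$. For a *mutation rate* $\mu\in(0,1]$, define
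$$B_i=\sum_{\sigma\in\Sigma_i}c_i(\sigma)\ln x_i(\sigma),\qquad F_i=(1-\mu)v_i+\mu B_i,\qquad G_\mu=(\nabla_{\theta_1}F_1,\nabla_{\theta_2}F_2).$$
In a matrix game with action values $q_i$, the coordinates of $G_\mu$ are
$$(1-\mu)\,\pi_i(a)\big(q_i(a)-v_i\big)+\mu\big(c_i(a)-\pi_i(a)\big).$$
Up to normalization, this is the replicator-mutator field of Abe et al. (2022). We apply it to the logits instead of the probabilities.

Let $\theta^c$ be the logits of the strategies
$$\pi_i^c(a\mid s)\propto\sum_{\sigma\succeq(s,a)}c_i(\sigma).$$
These maximize $B_1$ and $B_2$, so $G_\mu(\theta^c)=0$ when $\mu=1$.

### 4.1 Algorithm

After an episode ending at $z$, player $i$ privately draws a *mutant* sequence $\tilde\sigma_i\sim c_i$, which is not played. It forms
$$\hat G_i=(1-\mu)\,u_i\,\nabla_{\theta_i}\ln x_i(\sigma_i(z))+\mu\,\nabla_{\theta_i}\ln x_i(\tilde\sigma_i).\tag{2}$$
The first term is the REINFORCE estimator (Williams, 1992). The second is an imitation step on the mutant. The pair $\hat G$ is unbiased for $G_\mu$, and each $\hat G_i$ is supported on at most $2H$ information sets.

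**Algorithm 1 (M-PG).** Start with $f(\phi^1)=\theta^c$ and $\mu_1=1$. For $t=1,2,\dots$, play one episode with logits $f(\phi^t)$, form (2) with $\mu=\mu_t$, and update
$$\phi_i^{t+1}=\phi_i^t+\eta_t\,Df_i(\phi_i^t)^\top\hat G_i .$$
This is ordinary backpropagation. With $\kappa=\lambda^{3/2}\xi/4$, the deterministic schedule is
$$r_t=\kappa\mu_t,\qquad\iota_t=\ln\frac{2t}\delta,\qquad\eta_t=\frac{r_t^3}{64M^2\iota_t},\qquad\mu_{t+1}=\mu_t-\frac{\eta_tr_t^2}{8M}.\tag{3}$$

**Algorithm 2 (extragradient M-PG, tabular).** Start at $\theta^c$, and set $\omega=\xi/(128M)$ and $\delta_j=\delta/(2j^2)$. Stage $j=1,2,\dots$ uses
$$\mu=(1-\omega)^{j-1},\quad\rho=\xi\mu,\quad m=\Big\lceil\frac{48}\rho\Big\rceil,\quad\nu=\frac{\rho}{512\lceil\log_2m\rceil},\quad n=\Big\lceil\frac{8M^2}{\nu^2}\ln\frac{8m^2}{\delta_j}\Big\rceil .$$
It starts from the last point of the previous stage and makes $m$ steps
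$$\theta_k'=\theta_k+\tfrac12\hat G^{(n)}(\theta_k),\qquad\theta_{k+1}=\theta_k+\tfrac12\hat G^{(n)}(\theta_k').$$
Here $\hat G^{(n)}(\theta)$ is the mean of (2) over $n$ fresh episodes played at $\theta$.

Next, consider a Markov game with finite state set $S$, discount $\gamma<1$, at most $N$ actions per player, and opposite rewards in $[-1,1]$. The players follow a single trajectory. Each sees the states and its own actions and rewards.

**Algorithm 3 (Markov games).** Keep a critic $V:S\to[-1,1]$, initially zero. The *local game* at state $s$ pays player 1 the amount $(1-\gamma)r+\gamma V(s')$, where $r$ is its reward and $s'$ is the next state. Run Algorithm 2 in all local games in parallel, with uniform references and
$$H=1,\quad\xi=\frac1N,\quad\beta=\frac{\xi(1-\gamma)}{2^{12}},\quad\omega=\frac{\beta(1-\gamma)}2,\quad\delta_j=\frac{\delta}{4|S|j^2}.$$
A batch lasts until every state has supplied $n$ transitions, and each state uses its first $n$. After each stage, set $V\leftarrow V+\beta(\hat v-V)$, where $\hat v(s)$ is player 1's mean local payoff at $s$ in the last batch. Each player can compute $V$ from its own observations.

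## 5 Theoretical Analysis

We first show that a small gradient certifies both near-equilibrium and stability.

**Theorem 5.1.** *Suppose $\|G_\mu(\theta)\|\le\xi\mu$, and let $\pi$ be the profile with logits $\theta$. Then:*

*(i) $\mathrm{exploit}(\pi)\le4\mu$;*

*(ii) $\langle h,DG_\mu(\theta)h\rangle\le-\big(\xi\mu-\|G_\mu(\theta)\|\big)\|h\|^2$ for every $h\in\Theta$.*

Our main theorem follows by showing that M-PG stays in this region.

**Theorem 5.2.** *Let $f$ be $\lambda$-regular on the closed ball of radius $R\in(0,\infty]$ around $\phi^1$, and let both players run Algorithm 1. With probability at least $1-\delta$, for all $t$ such that $\mu_t\ge32H/(\kappa^2R)$,*
$$\mathrm{exploit}(\pi^t)\le4\mu_t\le128\left(\frac{H^{3/2}\ln(2t/\delta)}{\lambda^{15/2}\,\xi^5\,t}\right)^{1/4}.$$
*In particular, in the tabular case with uniform references, with probability at least $1-\delta$,*
$$\mathrm{exploit}(\pi^t)\le128\,N^{5/4}H^{3/8}\Big(\frac{\ln(2t/\delta)}t\Big)^{1/4}\qquad\text{for all }t\ge1 .$$

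To apply this to networks, give each sequence a feature vector $e_\sigma$ of norm at most one. Let player $i$ use
$$\mathcal N_i(\phi_i)(\sigma)=\frac1{2\sqrt{NW}}\sum_{k=1}^W\tanh\langle\phi_{i,k},e_\sigma\rangle,\qquad f_i(\phi_i)=\theta_i^c+\Pi_i\big(\mathcal N_i(\phi_i)-\mathcal N_i(\phi_i^1)\big).$$
Here $\Pi_i$ subtracts the mean at each information set, which does not change the strategy.

**Corollary 5.3.** *Suppose the initial tangent kernels satisfy $D\mathcal N_iD\mathcal N_i^\top\succeq4\lambda I$. Let $\varepsilon\in(0,1)$, and let the width satisfy $W\ge CH^2/(\lambda^7\xi^4\varepsilon^2)$. Then, with probability at least $1-\delta$, Algorithm 1 plays an $\varepsilon$-Nash equilibrium at a deterministic episode $t=\tilde O(H^{3/2}\lambda^{-15/2}\xi^{-5}\varepsilon^{-4})$.*

The extragradient step improves the exponent. In the next two theorems, $t$ counts every episode or transition, and $\pi^t$ includes the look-ahead strategies.

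**Theorem 5.4.** *If both players run Algorithm 2, then with probability at least $1-\delta$,*
$$\mathrm{exploit}(\pi^t)\le\frac{C\sqrt H}{\xi^{4/3}\,t^{1/3}}\ln\frac{2t}{\xi\delta}\qquad\text{for all }t\ge1 .$$
*With exact gradients in place of batches, the bound at the $t$-th evaluation is $C\sqrt H/(\xi^2t)$.*

For Markov games, exploitability refers to the discounted sum of rewards and is maximized over initial states. We use the hitting time assumption of Cai et al. (2023) and Zhang (2026).

**Theorem 5.5.** *Suppose that, under every stationary profile, the expected time to reach any state from any other is at most $L$. If both players run Algorithm 3, then with probability at least $1-\delta$,*
$$\mathrm{exploit}(\pi^t)=\tilde O\left(\frac{N^{4/3}(L+1)^{1/3}}{(1-\gamma)^{11/3}\,t^{1/3}}\right)\qquad\text{for all }t\ge1 .$$

This improves the exponent of $t$ in Zhang (2026), at the cost of larger powers of the other parameters.

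Finally, we turn to behavioral MMD with a uniform magnet (Sokota et al., 2023):
$$\pi^{t+1}(a\mid s)\propto\Big(\pi^t(a\mid s)\,e^{\eta_tq^t(s,a)}\Big)^{1/(1+\eta_t\alpha_t)}.\tag{4}$$
Here $q^t(s,a)$ is the acting player's expected payoff under $\pi^t$, conditional on reaching $s$ and choosing $a$.

**Theorem 5.6.** *There are a perfect-recall zero-sum game with three information sets and a number $\bar\alpha>0$ with the following property. For all step sizes $\eta_t\in(0,1]$ and temperatures $\alpha_t\in[0,\bar\alpha]$, the iterates of (4) from the uniform profile satisfy $\mathrm{exploit}(\pi^t)\ge1/20$ for all $t$.*

The fixed points of (4) at temperature $\alpha$ have exploitability $O(\alpha)$. For small constant $\alpha$, MMD therefore fails to reach even its own regularized equilibrium.

We prove Theorems 5.1 and 5.2 below. The remaining proofs are in Appendix B.

### 5.1 Proof of Theorem 5.1

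Fix a player and the opponent's strategy, and drop the player's index. Write $g=\nabla_\theta F$ and $F=\Phi(x)$, where
$$\Phi(x)=(1-\mu)v(x)+\mu\sum_\sigma c(\sigma)\ln x(\sigma)$$
and $v$ is affine. The hypothesis gives $g(\sigma)-\mu c(\sigma)\le-(\xi\mu-\|G_\mu\|)\le0$ for every $\sigma$.

Call $y$ a *tangent vector* if $y(\emptyset)=0$ and $\sum_ay(s,a)=y(p(s))$ for all $s$. We claim that every tangent vector satisfies
$$\langle\nabla\Phi(x),y\rangle=\sum_\sigma g(\sigma)\frac{y(\sigma)}{x(\sigma)}.\tag{5}$$
To see this, move the logits in the direction
$$k(s,a)=\frac{y(s,a)}{x(s,a)}-\frac{y(p(s))}{x(p(s))}.$$
Since $\sum_a\pi(a\mid s)k(s,a)=0$, the derivative of $\ln\pi(a\mid s)$ in this direction is $k(s,a)$. By telescoping, the derivative of $\ln x(\sigma)$ is $y(\sigma)/x(\sigma)$, so the derivative of $x$ is $y$. The chain rule gives $\langle\nabla\Phi,y\rangle=\langle g,k\rangle$. The second term of $k$ contributes nothing because $\sum_ag(s,a)=0$. This proves (5).

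**Proof of the first part.** Let $x'$ be any realization plan, and take $y=x'-x$ in (5). Since $\sum_\sigma g(\sigma)=0$ and $\sum_\sigma c(\sigma)=1$,
$$(1-\mu)\big(v(x')-v(x)\big)=\mu+\sum_\sigma\big(g(\sigma)-\mu c(\sigma)\big)\frac{x'(\sigma)}{x(\sigma)}\le\mu .$$
Summing over the players gives $(1-\mu)\,\mathrm{exploit}(\pi)\le2\mu$. Adding $\mu\,\mathrm{exploit}(\pi)\le2\mu$ proves (i).

**Proof of the second part.** Move the player's logits along $\theta+\tau h$ with $h\in\Theta_i$, and denote derivatives in $\tau$ by dots. Put $\ell=\dot x/x$, so that
$$\ell(s,a)=\ell(p(s))+h(s,a)-\sum_{a'}\pi(a'\mid s)h(s,a').\tag{6}$$
The vector $\ddot x=x(\ell^2+\dot\ell)$ is tangent. By (6), $\dot\ell(s,a)$ does not depend on $a$, so $\langle g,\dot\ell\rangle=0$. Applying (5) to $\ddot x$ gives the exact formula
$$\ddot F=D^2\Phi[\dot x,\dot x]+\langle\nabla\Phi,\ddot x\rangle=\sum_\sigma\big(g(\sigma)-\mu c(\sigma)\big)\,\ell(\sigma)^2.\tag{7}$$
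Also by (6), $\ell(s,\cdot)$ differs by a constant from the mean-zero vector $h(s,\cdot)$. Hence $\|\ell\|\ge\|h\|$, and $\ddot F\le-(\xi\mu-\|G_\mu\|)\|h\|^2$.

For a joint direction $(h_1,h_2)$, the two mixed terms in $\langle h,DG_\mu h\rangle$ cancel, because $v_1+v_2=0$ and $B_i$ depends only on $\theta_i$. Summing the bounds for the two players proves (ii). ∎

### 5.2 Proof of Theorem 5.2

We use the bounds of Lemma A.1 throughout:
$$\|\hat G\|\le M,\qquad\|DG_\mu\|\le1,\qquad\|D^2G_\mu\|\le3,\qquad\|G_\mu-G_{\mu'}\|\le2M|\mu-\mu'| .$$

**The schedule.** By (3), $\mu_t-\mu_{t+1}=\kappa^5\mu_t^5/(512M^3\iota_t)\le\mu_t/2$. Convexity gives $\mu_{t+1}^{-4}\ge\mu_t^{-4}+\kappa^5/(128M^3\iota_t)$. Therefore
$$\mu_t^{-4}\ge\frac{\kappa^5t}{128M^3\iota_t}=\frac{\lambda^{15/2}\xi^5t}{2^{20}H^{3/2}\iota_t},$$
which is the stated bound on $4\mu_t$. Moreover,
$$\|\phi^t-\phi^1\|\le M\sum_{k<t}\eta_k=\frac{8M^2}{\kappa^2}\sum_{k<t}\frac{\mu_k-\mu_{k+1}}{\mu_k^2}\le\frac{32H}{\kappa^2\mu_t}.$$
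So all iterates covered by the theorem lie in the ball where $f$ is regular. We consider only those iterates.

**Contraction.** Let $\Gamma_\mu(\phi)=Df(\phi)^\top G_\mu(f(\phi))$, and define
$$g_t=\Gamma_{\mu_t}(\phi^t),\qquad A_t=D\Gamma_{\mu_t}(\phi^t),\qquad Y_t=\|g_t\|^2/r_t^2 .$$
Note that $Y_1=0$. Suppose $Y_t\le1$, and abbreviate $J=Df(\phi^t)$ and $G=G_{\mu_t}(f(\phi^t))$. Since $g_t=J^\top G$ and $JJ^\top\succeq\lambda I$,
$$\|G\|\le r_t/\sqrt\lambda=\lambda\xi\mu_t/4,\qquad\|Jg_t\|^2\ge\lambda\|g_t\|^2 .$$
Theorem 5.1(i) then gives $\mathrm{exploit}(\pi^t)\le4\mu_t$. It therefore suffices to prove that $Y_t\le1$ for all $t$. Theorem 5.1(ii) gives
$$\begin{aligned}\langle g_t,A_tg_t\rangle&=\langle Jg_t,DG\,Jg_t\rangle+\langle G,D^2f[g_t,g_t]\rangle\\&\le-\big(\lambda\xi\mu_t-2\|G\|\big)\|g_t\|^2\le-2r_t\|g_t\|^2 .\end{aligned}\tag{8}$$

**One step.** Still assuming $Y_t\le1$, let $\hat g_t=J^\top\hat G$. Along the segment from $\phi^t$ to $\phi^{t+1}$, we have $\|G_{\mu_t}\|\le1/4+\eta_tM\le1$. On this segment the chain rule gives
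$$\|D\Gamma_{\mu_t}\|\le1+\|G_{\mu_t}\|\le2,\qquad\|D^2\Gamma_{\mu_t}\|\le6+\|G_{\mu_t}\|\le7 .$$
Replacing $\mu_t$ by $\mu_{t+1}$ changes $\Gamma$ by at most $\eta_tr_t^2/4$. Hence
$$\|g_{t+1}-g_t\|\le3\eta_tM,\qquad\|g_{t+1}-g_t-\eta_tA_t\hat g_t\|\le\tfrac72\eta_t^2M^2+\tfrac14\eta_tr_t^2 .$$

Put $\epsilon_t=\eta_tr_t$ and $\zeta_t=2\eta_t\langle g_t,A_t(\hat g_t-g_t)\rangle/r_t^2$. Expand $\|g_{t+1}\|^2$, and use (8), $r_t\le1/4$ and $\eta_tM^2\le r_t^3/64$. This yields
$$\frac{\|g_{t+1}\|^2}{r_t^2}\le(1-4\epsilon_t)Y_t+\zeta_t+\frac{11\eta_t^2M^2}{r_t^2}+\frac{\epsilon_t}2\le(1-4\epsilon_t)Y_t+\zeta_t+\frac34\epsilon_t .$$
Since $3\eta_tM/r_t\le1/100$, the left side is also at most $Y_t+1/8\le2$. Further, $r_{t+1}/r_t\ge1-\epsilon_t/64$, so $r_t^2/r_{t+1}^2\le1+\epsilon_t/16$. We conclude that
$$Y_{t+1}\le(1-4\epsilon_t)Y_t+\epsilon_t+\zeta_t,\qquad Y_{t+1}\le Y_t+\tfrac14 .\tag{9}$$

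**All steps.** Set $\zeta_t=0$ when $Y_t>1$. The $\zeta_t$ are martingale differences. Each lies in a predictable interval of length at most $8\eta_tM/r_t=\sqrt{\epsilon_t/\iota_t}$. By Hoeffding's lemma, for each $j$ the process
$$\exp\Big(8\iota_j\sum_{k=j}^t(\zeta_k-\epsilon_k)\Big),\qquad t\ge j,$$
is a supermartingale. By Ville's inequality, the sum ever reaches $1/4$ with probability at most $e^{-2\iota_j}=\delta^2/(4j^2)$. So, with probability at least $1-\delta$, it stays below $1/4$ for all $j$ and $t$.

On this event, suppose $t+1$ is the first index with $Y_{t+1}>1$. Let $j-1\le t$ be the last earlier index with $Y_{j-1}\le1/2$. By (9), $Y_j\le3/4$, so $j\le t$. For $j\le k\le t$ we have $1/2<Y_k\le1$, and (9) gives $Y_{k+1}-Y_k\le\zeta_k-\epsilon_k$. Summing gives $\sum_{k=j}^t(\zeta_k-\epsilon_k)>1/4$, a contradiction. ∎

## 6 Conclusion

Annealed mutation makes simultaneous REINFORCE converge in the last iterate in every perfect-recall zero-sum game, with polynomial sample complexity. An extragradient step improves the published bandit rates for extensive-form and Markov games. In contrast, low-temperature MMD with action values need not converge.

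The results have limits. We have not shown that $t^{-1/3}$ is optimal for policy gradient, and the standard bandit lower bound is only $t^{-1/2}$. The players must know their own sequence trees. The network result requires overparametrization, so it does not address generalization across information sets. Finally, our algorithms anneal from strong mutation, and Theorem 5.6 does not exclude convergence of MMD annealed from a high temperature.

## A Additional Lemmas

**Lemma A.1.** *Everywhere on $\Theta$, we have $\|\hat G\|\le M$, $\|DG_\mu\|\le1$, $\|D^2G_\mu\|\le3$ and $\|G_\mu-G_{\mu'}\|\le2M|\mu-\mu'|$.*

In the next two lemmas, $\mu$ is fixed, $G=G_\mu$ and $\rho=\xi\mu\le1$. The exact extragradient map is $T\theta=\theta+\frac12G(\bar\theta)$, where $\bar\theta=\theta+\frac12G(\theta)$.

**Lemma A.2.** *Suppose $\|G(\theta)\|\le\rho/8$.*

*(a) $\|G(T\theta)\|^2\le(1-\rho/8)\|G(\theta)\|^2$.*

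*(b) If also $\|G(y)\|\le\rho/8$ and $\|\theta-y\|^2\le\rho/4$, then*
$$\|T\theta-Ty\|^2\le\|\theta-y\|^2-\tfrac18\|G(\theta)-G(y)\|^2 .$$

**Lemma A.3.** *Suppose stage $j$ of Algorithm 2 starts at $\theta_0$ with $\|G(\theta_0)\|\le\rho/16$. With probability at least $1-\delta_j/2$, every point played in the stage has $\|G\|\le\rho$, and $\|G(\theta_m)\|\le\rho/32$. With exact gradients this holds surely.*

## B Proofs

### B.1 Proof of Corollary 5.3

We have $|\tanh'|\le1$ and $|\tanh''|,|\tanh'''|\le2$. By Cauchy–Schwarz, $\|D\mathcal N_i\|\le1/2$ and $\|D^2\mathcal N_i\|,\|D^3\mathcal N_i\|\le W^{-1/2}$ everywhere.

Within distance $R=\sqrt{\lambda W}$ of the initial weights, the smallest singular value of $D\mathcal N_i^\top$ is therefore at least $2\sqrt\lambda-\sqrt\lambda$. So $f$ is $\lambda$-regular on that ball.

The first $t$ with $\mu_t\le\varepsilon/4$ has $\mu_t\ge\varepsilon/8$. Theorem 5.2 covers this $t$ if $R\ge256H/(\kappa^2\varepsilon)$, which the assumed width ensures. The bound on $t$ follows from the bound on $\mu_t$. ∎

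### B.2 Proof of Theorem 5.4

The first stage starts with $G=0$. Suppose a stage ends with $\|G_\mu\|\le\rho/32$. For $\mu'=(1-\omega)\mu$, Lemma A.1 gives
$$\|G_{\mu'}\|\le\frac\rho{32}+2M\omega\mu=\frac{3\rho}{64}\le\frac{\xi\mu'}{16}.\tag{10}$$
By induction and a union bound, the conclusion of Lemma A.3 holds in every stage with probability at least $1-\delta$. By Theorem 5.1(i), every profile played in stage $j$ then has exploitability at most $4\mu_j$.

Let episode $t$ belong to stage $j$. Then $j\le t$. Also $1/\rho_j\le t/\xi$, because $t\ge m_{j-1}$ when $j\ge2$. So each stage $k\le j$ has at most $CM^2\rho_k^{-3}\ln^3(2t/(\xi\delta))$ episodes. Summing the geometric series gives
$$t\le\frac{CM^2}{\omega\rho_j^3}\ln^3\frac{2t}{\xi\delta}\le\frac{CM^3}{\xi^4\mu_j^3}\ln^3\frac{2t}{\xi\delta}.$$
Solving for $\mu_j$ proves the first bound. With exact gradients, the same sum gives $t\le C/(\omega\rho_j)$, which proves the second. ∎

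### B.3 Proof of Theorem 5.5

The use of a slowly moving critic follows Wei et al. (2021), Cai et al. (2023) and Zhang (2026). Let $\mathcal TV(s)$ be the value of the local game at $s$. The operator $\mathcal T$ is a $\gamma$-contraction in the maximum norm. Its fixed point $V^*$ is $(1-\gamma)$ times the value of the Markov game.

Strategies are frozen during a batch. By the strong Markov property, given the past, the first $n$ transitions from a state are independent plays of its local game. Lemma A.3 therefore applies to each state separately. By Hoeffding's inequality, $\hat v(s)$ is within $\nu\le\mu_j$ of its conditional mean, except with probability $\delta_j/2$. Over all states and stages, these failure probabilities sum to at most $\delta/2$.

Outside the failure events, we show by induction that stage $j$ starts with
$$e_j:=\|V_j-V^*\|_\infty\le\frac{10\mu_j}{1-\gamma},\qquad\|G\|\le\frac{\rho_j}{16}\ \text{ at every state}.$$
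This holds for $j=1$. If it holds for $j$, every local profile in that stage has exploitability at most $4\mu_j$. Hence $\|\hat v-\mathcal TV_j\|_\infty\le5\mu_j$, and
$$e_{j+1}\le(1-2\omega)e_j+5\beta\mu_j\le\frac{10\mu_j}{1-\gamma}(1-\omega)=\frac{10\mu_{j+1}}{1-\gamma}.$$

The critic moves by at most $\beta(2e_j+5\mu_j)\le25\beta\mu_j/(1-\gamma)$. By (2), changing payoffs by at most $\Delta$ changes $G$ by at most $M\Delta$, and here $M=2$. Together with the change in $\mu$, each local field moves by at most
$$\frac{50\beta\mu_j}{1-\gamma}+4\omega\mu_j\le\frac{52\rho_j}{2^{12}}\le\frac{\rho_j}{64}.$$
As in (10), this completes the induction.

In the local games built from $V^*$, the profiles of stage $j$ have exploitability at most $\Delta_j=4\mu_j+2e_j\le24\mu_j/(1-\gamma)$. So at any state $s$, no action of player 1 earns more than $V^*(s)+\Delta_j$ against $\pi_2^t$. Iterating this inequality bounds its normalized best-response value by $V^*+\Delta_j/(1-\gamma)$. The same argument applies to player 2. Removing the normalization gives
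$$\mathrm{exploit}(\pi^t)\le48\mu_j/(1-\gamma)^3 .$$

It remains to count transitions. By Markov's inequality, within a batch any given state supplies a transition in the next $\lfloor2L\rfloor+1$ steps with probability at least $1/2$. Hence all states supply one within $C(L+1)\ln(|S|/\delta')$ steps, except with probability $\delta'$. Stage $j$ needs at most $2m_jn_j$ such sweeps. Take $\delta'=\delta/(8j^2m_jn_j)$, for a total failure probability of at most $\delta/2$.

Summing as in B.2, a transition $t$ in stage $j$ satisfies
$$t=\tilde O\Big(\frac{L+1}{\omega\rho_j^3}\Big)=\tilde O\Big(\frac{(L+1)N^4}{(1-\gamma)^2\mu_j^3}\Big).$$
Solving for $\mu_j$ finishes the proof. ∎

### B.4 Proof of Theorem 5.6

The proof finds an expanding polygonal orbit, in the spirit of Shapley (1964). We first treat the game (1) from a nonuniform start. We allow temperatures $\alpha_t\le\varepsilon$ and arbitrary errors of size at most $\varepsilon$ in the action values, for a small constant $\varepsilon$ chosen below. Any finite run can be continued with steps equal to one, so we may assume $\sum_t\eta_t=\infty$.

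**Coordinates.** Let $\bar a_s$ be player 2's mean action at signal $s$. Let $\bar b_s$ be the mean of $b_s$, and let $P_s\ge1/10$ be the probability of signal $s$. Then
$$v_2=\tfrac1{10}\langle\bar a,\bar b\rangle,\qquad\mathrm{exploit}=\tfrac1{10}\big(\|\bar a\|_1+\|\bar b\|_1\big).$$
The action values are $a\bar b_s/(10P_s)$ for player 2 and $-\langle\bar a,b\rangle/10$ for player 1. Write
$$\pi_2(a\mid s)\propto e^{aX_s},\qquad\pi_1(b)\propto e^{(b_1Y_1+b_2Y_2+b_1b_2Z)/10},\qquad U=(X,Y,Z).$$
The update (4) becomes $U_{t+1}=(U_t+\eta_tQ_t)/(1+\eta_t\alpha_t)$. Each coordinate of $Q_t$ is within $10\varepsilon$ of the corresponding coordinate of
$$\Big(\frac{\bar b_1}{10P_1},\ \frac{\bar b_2}{10P_2},\ -\bar a_1,\ -\bar a_2,\ 0\Big).\tag{11}$$
The field (11) commutes with the *quarter turn*, which applies $(w_1,w_2)\mapsto(-w_2,w_1)$ to both $X$ and $Y$ and negates $Z$.

Put $\Lambda_t=\prod_{k<t}(1+\eta_k\alpha_k)$ and $\tau_t=\sum_{k<t}\eta_k\Lambda_k$. Let $(\mathsf X,\mathsf Y,\mathsf Z)(\tau)$ be the piecewise linear curve equal to $\Lambda_tU_t$ at time $\tau_t$. Its velocity on $(\tau_t,\tau_{t+1})$ is $Q_t$. We start with $Z=0$, so
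$$\Lambda_t\le1+\varepsilon\tau_t,\qquad|\mathsf Z(\tau)|\le10\varepsilon\tau .\tag{12}$$
Call a time a *checkpoint of size $K$* if, after some number of quarter turns,
$$\mathsf X=-K(x,y),\qquad\mathsf Y=(0,K),\qquad(x,y)\in\mathcal B:=[\tfrac12,1]\times[\tfrac1{20},1].$$

**Claim.** *For small enough $\varepsilon$, let $\tau\le80K$ be a checkpoint of size $K\ge1/\varepsilon$. Then there is a checkpoint $\tau'\in(\tau,\tau+4K]$ of size $K'\ge1.05K$, and $\|\mathsf Y\|_\infty\ge K/2$ on $[\tau,\tau']$.*

Suppose the claim fails along a sequence $\varepsilon\to0$. Apply the quarter turns, move the checkpoint to time zero, and divide space and time by $K$. The resulting curves on $[0,4]$ are uniformly Lipschitz, so a subsequence converges uniformly.

By (12), throughout the window we have $\Lambda_t\le85\varepsilon K$ and $|\mathsf Z|\le840\varepsilon K$. So the rescaled step durations and the rescaled $\mathsf Z$ tend to zero. The true logits equal the rescaled curve multiplied by $K/\Lambda_t$, which tends to infinity. By (11), the limit curve therefore satisfies
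$$\dot{\mathsf Y}_s=-\operatorname{sign}\mathsf X_s\ \text{ where }\mathsf X_s\ne0,\qquad\dot{\mathsf X}=(\tfrac19,1)\ \text{ where }\mathsf Y_1,\mathsf Y_2>0 .$$

These rules determine the limit up to the next checkpoint. Both coordinates of $\mathsf X$ start negative, so $\mathsf Y$ enters the open positive quadrant immediately. While it remains there, $\mathsf X(\tau)=(-x+\tau/9,\,-y+\tau)$, and the first coordinate stays negative. Thus $\mathsf Y$ has velocity $(1,1)$ until time $y$, and velocity $(1,-1)$ from then until $\tau_*=1+2y\in[1.1,3]$. At that time,
$$\mathsf Y=(\tau_*,0),\qquad\mathsf X=(-x+\tau_*/9,\ 1+y).$$
After a quarter turn, this is a checkpoint of size $\tau_*$ with parameters
$$x'=\frac{1+y}{1+2y}\in\Big[\frac23,\frac{21}{22}\Big],\qquad y'=\frac x{1+2y}-\frac19\in\Big[\frac1{18},\frac89\Big].$$
These lie in the interior of $\mathcal B$. Also, $\|\mathsf Y\|_\infty\ge0.55$ on $[0,\tau_*]$.

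Since $\mathsf X_2(\tau_*)>0$, the coordinate $\mathsf Y_2$ crosses zero at $\tau_*$ with slope $-1$. The approximating curves therefore cross zero at times tending to $\tau_*$. For small $\varepsilon$, these crossings are checkpoints with the claimed properties. This contradiction proves the claim.

**Iteration.** Start at a checkpoint of size at least $1/\varepsilon$. Since $\tau'\le84K\le80K'$, the claim applies indefinitely. The sizes grow geometrically and the speed is bounded, so the intervals between checkpoints cover all time. Hence every iterate satisfies
$$\|Y\|_\infty-|Z|\ge\frac{1/2-840\varepsilon}{85\varepsilon}\ge10,$$
provided $\varepsilon$ is small. Conditional on the other coordinate of $b$, the mean of $b_s$ is $\tanh((Y_s\pm Z)/10)$. So $|\bar b_s|\ge\tanh1>1/2$ for some $s$, and the exploitability is at least $1/20$.

**Uniform start.** Choose the initial checkpoint so that all action probabilities are rational. Replace each action $a$ by $n_a$ identical copies, with $n_a$ proportional to its initial probability. Run (4) in this larger game from the uniform profile. The total probabilities of the original actions then follow (4) in the original game, from the chosen checkpoint, with errors $\alpha_t\ln n_a$ in the action values. Exploitability is unchanged by copying actions. Taking $\bar\alpha=\varepsilon/(1+\max_a\ln n_a)$ completes the proof. ∎

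## C Proofs of Additional Lemmas

### C.1 Proof of Lemma A.1

The gradient of $\ln x_i(\sigma)$ has at most $H$ nonzero blocks. Each is a difference of two probability vectors, so $\|\nabla\ln x_i(\sigma)\|^2\le2H$. This gives $\|\hat G\|\le M$. Since $G_\mu$ is affine in $\mu\in[0,1]$ and bounded by $M$, the last assertion follows.

Let $\Psi=(1-\mu)v_1+\mu(B_1-B_2)$, so that $G_\mu=(\nabla_{\theta_1}\Psi,-\nabla_{\theta_2}\Psi)$. A symmetric multilinear form on a Euclidean space attains its norm on the diagonal (Banach, 1938). It therefore suffices to show that $|\ddot\Psi|\le1$ and $|\dddot\Psi|\le3$ along every line $\theta+\tau h$ with $\|h\|=1$.

Write $h_s=h(s,\cdot)$, whose range is at most $\sqrt2\|h_s\|$. Up to sign, the second and third derivatives of $\ln\pi(a\mid s)$ are the variance and third central moment of $h_s$ under $\pi(\cdot\mid s)$. Their absolute values are at most $\|h_s\|^2/2$ and $\|h_s\|^2$. By perfect recall, a play meets each information set at most once. So the second and third derivatives of $B_1-B_2$ are bounded by $1/2$ and $1$. The same bounds hold for $\psi=\ln P(z)$ at every leaf of positive probability.

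Differentiating $\sum_zP(z)=1$ twice gives $\mathbb E\dot\psi^2=-\mathbb E\ddot\psi\le1/2$. Hence
$$|\ddot v_1|=\big|\mathbb E[u_1(\dot\psi^2+\ddot\psi)]\big|\le1 .$$
Next, $\psi(\tau)\ge\psi(0)+\tau\dot\psi(0)-\tau^2/4$. Exponentiating and summing over leaves gives $\mathbb Ee^{\tau\dot\psi}\le e^{\tau^2/4}$. Since $|w|^3\le(\cosh2w-1)/2$ for all real $w$, we obtain $\mathbb E|\dot\psi|^3\le(e-1)/2$. Therefore
$$|\dddot v_1|=\big|\mathbb E[u_1(\dot\psi^3+3\dot\psi\ddot\psi+\dddot\psi)]\big|\le\frac{e-1}2+\frac3{2\sqrt2}+1<3 .$$
The function $\Psi$ is a convex combination of $v_1$ and $B_1-B_2$, so it satisfies the required bounds. ∎

### C.2 Proof of Lemma A.2

Part (a) is a local version of the residual inequality of Gorbunov et al. (2022). Part (b) uses averaged Jacobians, as in Golowich et al. (2020). Both rely on the identity
$$\|w^+\|^2-\|w\|^2=2\langle w^+-w,\bar w\rangle+\|w^+-\bar w\|^2-\|w-\bar w\|^2 .\tag{13}$$

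**(a)** Let $g,\bar g,g^+$ be the values of $G$ at $\theta,\bar\theta,T\theta$. Since $G$ is $1$-Lipschitz,
$$\tfrac12\|g\|\le\|\bar g\|\le\tfrac32\|g\|,\qquad\|g^+-\bar g\|\le\tfrac12\|g-\bar g\| .$$
On the segment from $\theta$ to $T\theta$, we have $\|G\|\le\frac74\|g\|\le\rho/2$. Integrating Theorem 5.1(ii) along this segment gives
$$2\langle g^+-g,\bar g\rangle\le-\tfrac\rho2\|\bar g\|^2\le-\tfrac\rho8\|g\|^2 .$$
Now apply (13).

**(b)** Let $d=\theta-y$, $\bar d=\bar\theta-\bar y$ and $d^+=T\theta-Ty$. Let $A$ and $\bar A$ be the averages of $DG$ over the segments $[y,\theta]$ and $[\bar y,\bar\theta]$. Then
$$G(\theta)-G(y)=Ad,\qquad\bar d=d+\tfrac12Ad,\qquad d^+=d+\tfrac12\bar A\bar d .$$
Corresponding points of the two segments are within $\rho/16$ of each other, so $\|\bar A-A\|\le3\rho/16$.

At the endpoints of $[\bar y,\bar\theta]$, we have $\|G\|\le3\rho/16$. In between, $G$ differs from its linear interpolation by at most $\frac38\|\bar d\|^2\le27\rho/128$. So $\|G\|\le\rho/2$ on this segment, and Theorem 5.1(ii) gives $\langle\bar A\bar d,\bar d\rangle\le-\frac\rho2\|\bar d\|^2$.

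Finally, $d^+-\bar d=\frac12(\bar A-A)\bar d+\frac14A^2d$. By (13) and $\|A\|\le1$,
$$\|d^+\|^2-\|d\|^2\le\Big(-\frac\rho2+\frac12\|\bar A-A\|^2\Big)\|\bar d\|^2+\Big(\frac18-\frac14\Big)\|Ad\|^2\le-\frac18\|Ad\|^2 .\qquad∎$$

### C.3 Proof of Lemma A.3

We compare the noisy iterates with exact ones over successively shorter suffixes, a device related to that of Shamir and Zhang (2013).

**The good event.** Let $e_k$ and $e_k'$ be the errors of the two batch means in step $k$. Then $\theta_{k+1}=T\theta_k+\zeta_k$, where
$$\zeta_k=\tfrac12\big[G(\bar\theta_k+\tfrac12e_k)-G(\bar\theta_k)\big]+\tfrac12e_k' .$$
Let $\tilde\zeta_k=\frac14DG(\bar\theta_k)e_k+\frac12e_k'$ be its linearization. By Pinelis's bound, each of the $2m$ errors has norm above $\nu$ with probability at most $2e^{-n\nu^2/(8M^2)}$. When none does, Lemma A.1 gives
$$\|\zeta_k\|\le\tfrac34\nu,\qquad\|\zeta_k-\tilde\zeta_k\|\le\tfrac3{16}\nu^2 .$$

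For a window $0\le k_0<K\le m$, define
$$l=K-k_0,\qquad D=2\nu\sqrt l,\qquad y_k=T^{k-k_0}\theta_{k_0}.$$
Note that $D^2\le4m\nu^2\le\rho/4$. Let $d_k=T\theta_k-Ty_k$ if this vector has norm at most $D$, and let $d_k=0$ otherwise. It is determined before step $k$.

The sum $\sum_{k=k_0}^{K-1}\langle d_k,\tilde\zeta_k\rangle$ consists of $2nl$ martingale differences, one for each episode. Each lies in a predictable interval of length at most $DM/n$. By Azuma–Hoeffding, its partial sums stay below $l\nu^2$, except with probability $e^{-n\nu^2/(4M^2)}$.

There are at most $m^2$ windows. By the choice of $n$, all these bounds hold together with probability at least $1-\delta_j/2$. We work on this event.

**One window.** Suppose $\|G(\theta_k)\|\le\rho/8$ for all $k<K$. Lemma A.2(a) gives
$$\|G(y_k)\|\le e^{-\rho(k-k_0)/16}\|G(\theta_{k_0})\|\le\rho/8 .$$
If $k_0\le k<K$ and $\|\theta_k-y_k\|\le D$, then Lemma A.2(b) applies. In particular, $d_k$ is not truncated, and
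$$\|\theta_{k+1}-y_{k+1}\|^2\le\|\theta_k-y_k\|^2-\tfrac18\|G(\theta_k)-G(y_k)\|^2+2\langle d_k,\tilde\zeta_k\rangle+\nu^2 .$$
Summing from $k_0$ shows inductively that $\|\theta_k-y_k\|^2\le3l\nu^2\le D^2$ throughout the window. It also gives
$$\sum_{k=k_0}^{K-1}\|G(\theta_k)-G(y_k)\|^2\le24\,l\nu^2 .$$
One of the last $\lceil l/2\rceil$ terms is therefore at most $48\nu^2$. So some $k$ with $k_0+\lfloor l/2\rfloor\le k<K$ satisfies
$$\|G(\theta_k)\|\le e^{-\rho\lfloor l/2\rfloor/16}\|G(\theta_{k_0})\|+7\nu .\tag{14}$$

**Halving.** Apply (14) with $k_0=0$, replace $k_0$ by the index obtained, and repeat. The distance to $K$ falls from $l$ to at most $\lceil l/2\rceil$ each time. We therefore reach $K-1$ after at most $\lceil\log_2m\rceil$ applications. By Lemma A.2(a), the final step adds at most $\nu$. Thus
$$\|G(\theta_K)\|\le e^{-\rho\lfloor K/2\rfloor/16}\,\frac\rho{16}+8\nu\lceil\log_2m\rceil=e^{-\rho\lfloor K/2\rfloor/16}\,\frac\rho{16}+\frac\rho{64}.$$
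This is below $\rho/8$, so by induction it holds for every $K\le m$.

For $K=m$, we have $\lfloor m/2\rfloor\ge23/\rho$ and $e^{-23/16}<1/4$. Hence $\|G(\theta_m)\|\le\rho/32$. The look-ahead points satisfy $\|G(\theta_k')\|\le3\rho/16+\nu/2\le\rho$. With exact gradients all errors vanish, and the good event is certain. ∎
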